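\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\AD}{\mathrm{A}\!:\!\mathrm{D}^2}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

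\numberwithin{equation}{section}

\begin{document}

\title[Second order minimisers in $\mathrm L^\infty$ via duality]{Characterisation and uniqueness of second order minimisers in $\mathrm L^\infty$ via the Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorems of Katzourakis and Moser on the PDE characterisation and the uniqueness of minimisers of $\F_\infty(u)=\|F(\cdot,u,\D u,\AD u)\|_{\rL^\infty(\Om)}$. Their approximation by penalised $\rL^p$ functionals is replaced by one application of the Hahn--Banach theorem to the linearised problem. The argument needs no growth conditions on $F$ and applies to all local minimisers. We make explicit two hypotheses which the original proof uses tacitly, namely the connectedness of $\Om$ and a continuity property of $F$ at $\p\Om$, and we show by examples that the results are false without them.
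\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}\label{section1}

Throughout this paper, $\Om\Subset\R^n$ is a connected open set with Lipschitz boundary and $\rA\in\R^{n\times n}$ is symmetric and positive definite. Given a function $F=F(x,\eta,\mathrm p,\xi)$ on $\Om\times\R\times\R^n\times\R$, we consider the supremal functional
\begin{equation}\label{functional}
\F_\infty(u):=\|F(\J^2u)\|_{\rL^\infty(\Om)},\qquad \J^2u:=(\cdot,\J^2_*u),\qquad \J^2_*u:=(u,\D u,\AD u),
\end{equation}
on the space
\[
\W^{2,\infty}(\Om):=\bigcap_{1<p<\infty}\big\{u\in\rW^{2,p}(\Om) : \AD u\in\rL^\infty(\Om)\big\}.
\]
The variations are taken from $\W^{2,\infty}_0(\Om):=\W^{2,\infty}(\Om)\cap\rW^{2,2}_0(\Om)$, with the norm $\|\psi\|:=\|\AD\psi\|_{\rL^\infty(\Om)}$. For $u_0\in\W^{2,\infty}(\Om)$ we write $\W^{2,\infty}_{u_0}(\Om):=u_0+\W^{2,\infty}_0(\Om)$.

In the first order theory, which goes back to Aronsson \cite{A}, minimisers are usually far from unique. Katzourakis and Moser \cite{KM} showed that \eqref{functional} behaves differently. Its minimisers are described by a system of two PDEs, and they are unique under weak convexity assumptions. \emph{Our aim is to give a simpler proof of these results}, which are Theorems 2--5 of \cite{KM}. We keep the same numbers for them. All references to \cite{KM} are to the arXiv version of March 2024.

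\begin{definition}[Notions of minimality]
A function $u\in\W^{2,\infty}(\Om)$ is a \emph{global minimiser} if $\F_\infty(u)\le\F_\infty(u+\psi)$ for all $\psi\in\W^{2,\infty}_0(\Om)$. It is a \emph{narrow minimiser} if this holds whenever $\|\psi\|_{\rW^{1,\infty}(\Om)}$ is small enough, and a \emph{local minimiser} if it holds whenever $\|\psi\|$ is small enough. In each case the minimiser is \emph{strict} if equality occurs only for $\psi=0$.
\end{definition}

Global minimisers are narrow, and narrow minimisers are local. We always impose the standing assumptions of \cite{KM}, which amount to the following:
\begin{equation}\label{H}
\left\{\
\begin{aligned}
&\text{$F$ is a Carath\'eodory function, and there is $c>0$ such that}\\
&\text{$F(x,\cdot)\in\rC^2(\R\times\R^n\times\R)$ and $\p_\xi F(x,\cdot)\ge c$ for a.e.\ $x\in\Om$;}\\
&\text{$F(x,\cdot)$ and its first and second derivatives are bounded}\\
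&\text{on bounded sets, uniformly for a.e.\ $x\in\Om$.}
\end{aligned}
\right.
\end{equation}
With the convention $\sgn(0)=0$, the system for $u\in\W^{2,\infty}(\Om)$ and $f\in\rL^1(\Om)$ is
\begin{align}
&F(\J^2u)=\F_\infty(u)\sgn(f) &&\text{a.e.\ on }\Om,\label{E1}\\
&\dv\bigg(\rA\D f-\frac{\p_{\mathrm p}F(\J^2u)}{\p_\xi F(\J^2u)}f\bigg)+\frac{\p_\eta F(\J^2u)}{\p_\xi F(\J^2u)}f=0 &&\text{in }(\rC^\infty_c(\Om))^*.\label{E2}
\end{align}
The first two results say that this system is sufficient for minimality.

\begin{theorem}[Sufficiency along compact sets of directions]\label{thm:suff}
Let $u\in\W^{2,\infty}(\Om)$ and $f\in\rL^1(\Om)\setminus\{0\}$ solve \eqref{E1}--\eqref{E2}. For each compact subset $\mathcal K$ of the unit sphere of $\W^{2,\infty}_0(\Om)$ there is $\rho>0$ such that
\[
\F_\infty(u)<\F_\infty(u+t\psi)\qquad\text{for all }\psi\in\mathcal K\text{ and }0<t<\rho .
\]
\end{theorem}

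We call $|F|$ \emph{level-convex} on a convex set $Q\subseteq\R\times\R^n\times\R$ if, for a.e.\ $x\in\Om$, all the sets $\{X\in Q:|F(x,X)|\le\lambda\}$ are convex.

\begin{theorem}[Strict minimality]\label{thm:strict}
Let $(u,f)$ be as in Theorem \ref{thm:suff}. Suppose that $|F|$ is level-convex on a convex set $Q$, and that $\J^2_*u\in Q$ a.e. Then $\F_\infty(u)<\F_\infty(v)$ for every $v\in\W^{2,\infty}_u(\Om)\setminus\{u\}$ with $\J^2_*v\in Q$ a.e. In particular, $u$ is

\smallskip
\noindent\emph{(i)} a strict local minimiser, if $Q$ is open and contains the essential range of $\J^2_*u$;

\noindent\emph{(ii)} a strict narrow minimiser, if $Q=U\times\R$ with $U$ open and $(u,\D u)(\overline\Om)\subseteq U$;

\noindent\emph{(iii)} a strict global minimiser, if $Q=\R\times\R^n\times\R$.
\end{theorem}

In \cite{KM} it is assumed that a power $|F(x,\cdot)|^{\bar p}$ is convex on certain boxes. This gives level-convexity on those boxes and on their increasing unions, so (i)--(iii) contain the three cases treated there.

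The converse depends on what happens near $\p\Om$. For $h\in\rL^\infty(\Om)$ we set
\[
|h|_\p:=\inf\big\{\|h\|_{\rL^\infty(\Om\setminus K)}:K\subseteq\Om\text{ compact}\big\},
\]
and we define the \emph{boundary energy} of $u_0$ by
\[
e_\p(u_0):=\inf\big\{|F(\J^2w)|_\p : w\in\W^{2,\infty}_{u_0}(\Om)\big\}.
\]
Clearly $\F_\infty\ge e_\p(u_0)$ on $\W^{2,\infty}_{u_0}(\Om)$. We will see that $e_\p(u_0)=0$ under the two conditions
\begin{gather}
\text{$\p\Om$ is $\rC^2$, and $(u_0,\D u_0)=(u_*,\D u_*)$ on $\p\Om$ for some $u_*\in\rC^2(\R^n)$,}\label{B1}\\
\text{$|F(\cdot,u_0,\D u_0,z)|_\p=0$ for some $z\in\rC(\overline\Om)$.}\label{B2}
\end{gather}
Condition \eqref{B1} is the boundary hypothesis of \cite{KM}, restated by means of Whitney's extension theorem \cite{W}. Condition \eqref{B2} holds, for instance, whenever $F$ extends continuously to $\overline\Om\times\R\times\R^n\times\R$. Our central result is the following.

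\begin{theorem}[Necessity]\label{thm:nec}
Let $u\in\W^{2,\infty}_{u_0}(\Om)$ be a local, narrow or global minimiser. Assume one of the following:

\smallskip
\noindent\emph{(a)} \eqref{B1} and \eqref{B2} hold;

\noindent\emph{(b)} $n=1$;

\noindent\emph{(c)} $\F_\infty(u)>e_\p(u_0)$ or $\F_\infty(u)=0$.

\smallskip
\noindent Then there is $f\in\rL^1(\Om)\setminus\{0\}$ such that $(u,f)$ solves \eqref{E1}--\eqref{E2}. Equation \eqref{E2} also holds in $(\W^{2,\infty}_0(\Om))^*$, and $f\in\rW^{1,p}_\loc(\Om)$ for all $p<\infty$. The set $\{f=0\}$ is closed in $\Om$ and countably $(n-1)$-rectifiable, hence a Lebesgue nullset.
\end{theorem}

Each of (a) and (b) implies (c). If (c) fails, then $\F_\infty(u)=e_\p(u_0)$, so $u$ is a global minimiser for a trivial reason. Hence, if $|F|$ is level-convex on the whole space, then for arbitrary data \emph{$u$ is a minimiser if and only if it solves the system with some $f\ne0$, or $\F_\infty(u)=e_\p(u_0)$.}

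\begin{theorem}[Uniqueness]\label{thm:uniq}
Let $u$ be as in Theorem \ref{thm:nec}.

\smallskip
\noindent\emph{(I)} If $|F|$ is level-convex on a set $U\times\R$ as in Theorem \ref{thm:strict}(ii), then some $\rW^{1,\infty}$-neighbourhood of $u$ in $\W^{2,\infty}_{u_0}(\Om)$ contains no other local minimiser, and in particular no other narrow minimiser.

\noindent\emph{(II)} If $|F|$ is level-convex on $\R\times\R^n\times\R$, then $u$ is a global minimiser, and it is the only local minimiser in $\W^{2,\infty}_{u_0}(\Om)$.
\end{theorem}

For completeness we include existence. By \eqref{H}, the function $F(x,\eta,\mathrm p,\cdot)$ has exactly one zero, which we denote by $\bar\xi(x,\eta,\mathrm p)$.

\begin{proposition}[Existence]\label{prop:ex}
If $|\bar\xi(x,\eta,\mathrm p)|\le C(1+|\eta|+|\mathrm p|)^\alpha$ for some $C>0$ and $\alpha\in(0,1)$, then every class $\W^{2,\infty}_{u_0}(\Om)$ contains a global minimiser.
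\end{proposition}

Let us compare the hypotheses with those of \cite{KM}. There, necessity is proved for narrow minimisers only, and it requires a lower bound on $\p^2_{\xi\xi}F$ and growth bounds on $\bar\xi$ and on the first derivatives of $F$. We need none of these. On the other hand, the statements in \cite{KM} mention neither the connectedness of $\Om$ nor \eqref{B2}, although the proofs use both. Connectedness enters through unique continuation. As for \eqref{B2}, the last step of the necessity proof tests a weakly* convergent sequence of measures on $\overline\Om$ against $\bar\xi(\cdot,u,\D u)$. This treats that function as continuous on $\overline\Om$, which implies \eqref{B2}. \emph{If either hypothesis is simply omitted, the necessity and uniqueness statements are false}, as Examples \ref{ex1} and \ref{ex2} show.

We now turn to the method and to earlier work. The system was derived for $\|F(\cdot,\Delta u)\|_{\rL^\infty}$ in \cite{KM1}, for semilinear operators in \cite{KM2}, for \eqref{functional} in \cite{KM}, and for vectorial problems in \cite{CKM}. All of these derivations pass through $\rL^p$ problems. In \cite{KM} one constructs constrained minimisers of penalised functionals, estimates the terms of their Euler--Lagrange equations, and proves a compactness lemma in $\rL^1$. One then excludes concentration at $\p\Om$ and identifies the nonlinear coefficients in the limit $p\to\infty$. Recently Katzourakis \cite{K} characterised minimisers of level-convex supremal functionals without approximation, by an inequality for the semi-differential rather than by a system of equations. Linear $\rL^\infty$ extremal problems in one dimension were studied much earlier by Fisher and Jerome \cite{FJ}.

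Here we linearise at the given minimiser and apply the Hahn--Banach theorem in $\rL^\infty(\Om)$. The resulting functional is a priori only a finitely additive measure. Testing it with a truncated Newtonian potential shows that inside $\Om$ it is given by an integrable function, and condition (c) shows that this function is not zero. This is Lemma \ref{lem:dual}, which replaces the whole limiting procedure. Accordingly, we do not reprove \cite[Theorem 7]{KM}, which describes that procedure. Apart from textbook material, our only external input is the unique continuation theorem of Koch and Tataru \cite{KT}, on which \cite{KM} also relies. In particular, we do not need the nodal set theory of Hardt and Simon \cite{HS}.

Several ideas are borrowed. Linearisation followed by the Hahn--Banach theorem is Hamilton's approach to extremal quasiconformal maps \cite{Ha}. Condition (c) is modelled on Strebel's frame mapping criterion \cite{St}, and Example \ref{ex1} on the degenerating sequences of that theory. Truncated potentials are used as test functions for Radon measures in \cite[Lemma 6]{KM2}. Lemmas \ref{lem:bdry} and \ref{lem:test} and Proposition \ref{prop:ex} are variants of Lemmas 8 and 7 and Proposition 5 of \cite{KM2}, respectively. The functional $\Theta$ in the proof of Theorem \ref{thm:suff} and the treatment of the case $\F_\infty(u)=0$ in Theorem \ref{thm:nec} come from \cite{KM}. Proposition \ref{prop:nodal} combines the classical expansion at a zero \cite{B,CF} with the cone criterion for rectifiability \cite[Ch.\ 15]{Ma}.

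Section \ref{section2} contains the notation, the examples and the auxiliary results. The main results are proved in Section \ref{section3}.

\section{Preliminaries and auxiliary results}\label{section2}

\subsection{Notation and standard facts}

We abbreviate $\|\cdot\|_{\rL^p(\Om)}$ to $\|\cdot\|_p$, and we extend functions by zero outside $\Om$ when needed. Since $\p\Om$ is Lipschitz, $\W^{2,\infty}(\Om)\subseteq\rC^1(\overline\Om)$, and $\W^{2,\infty}_0(\Om)$ consists of those $\psi\in\W^{2,\infty}(\Om)$ for which $\psi$ and $\D\psi$ vanish on $\p\Om$. The zero extension of such a $\psi$ lies in $\rW^{2,p}(\R^n)$ for all $p<\infty$.

Let $\Phi$ be the fundamental solution of $\AD$. On bounded subsets of $\R^n\setminus\{0\}$,
\begin{equation}\label{kernel}
|\D^j\Phi(y)|+|\D^{j+1}\Phi(y)|\le C_j|y|^{1-n-j},\qquad j=0,1,2,\dots
\end{equation}
H\"older's inequality and the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT} give, for $h\in\rL^\infty(\Om)$ and $1<p<\infty$,
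\begin{equation}\label{potential}
\|\Phi*h\|_{\rC^1(\overline\Om)}\le C\|h\|_{n+1},\qquad \|\Phi*h\|_{\rW^{2,p}(\Om)}\le C_p\|h\|_p .
\end{equation}
Every $\psi\in\W^{2,\infty}_0(\Om)$ equals $\Phi*(\AD\psi)$, and therefore $\|\J^2_*\psi\|_\infty\le C\|\psi\|$.

Given $u\in\W^{2,\infty}(\Om)$, we write
\begin{equation}\label{coeff}
\begin{gathered}
g:=F(\J^2u),\qquad e:=\|g\|_\infty=\F_\infty(u),\qquad a:=\p_\xi F(\J^2u),\\
b:=\frac{\p_{\mathrm p}F(\J^2u)}{a},\qquad k:=\frac{\p_\eta F(\J^2u)}{a},\qquad
\sL\psi:=\AD\psi+b\cdot\D\psi+k\psi .
\end{gathered}
\end{equation}
By \eqref{H}, the functions $g,a,b,k$ are bounded and $a\ge c$. Taylor's theorem yields
\begin{equation}\label{taylor}
\big\|F(\J^2(u+\psi))-g-a\sL\psi\big\|_\infty\le C\|\psi\|^2\qquad\text{for }\psi\in\W^{2,\infty}_0(\Om),\ \|\psi\|\le1 .
\end{equation}
Equation \eqref{E2} is the adjoint equation $\sL^*f=0$. It means that $\int_\Om f\sL\phi=0$ for all $\phi\in\rC^\infty_c(\Om)$.

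We use the following special case of the strong unique continuation theorem of \cite{KT}. (The case $n\le2$ follows from the case $n\geq 3$ by adding dummy variables.)

\begin{theorem}[Koch--Tataru]\label{thm:KT}
Let $V,W_1,W_2$ be bounded and measurable on a connected open set $\mathcal O\subseteq\R^n$. Let $v\in\rW^{1,2}_\loc(\mathcal O)$ be a weak solution of
\[
\AD v=Vv+W_1\cdot\D v+\dv(W_2v).
\]
If there is $x_0\in\mathcal O$ such that $v(x)=O(|x-x_0|^N)$ as $x\to x_0$ for every $N$, then $v\equiv0$.
\end{theorem}

\subsection{The boundary conditions and two examples}

If $F$ extends continuously to $\overline\Om\times\R\times\R^n\times\R$, then $z:=\bar\xi(\cdot,u_0,\D u_0)$ is continuous on $\overline\Om$ because $\p_\xi F\ge c$, and so \eqref{B2} holds. If $F(x,\eta,\mathrm p,0)\equiv0$, then \eqref{B2} holds with $z=0$, without any continuity in $x$.

\begin{lemma}\label{lem:bdry}
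If \eqref{B1} and \eqref{B2} hold, or if $n=1$, then $e_\p(u_0)=0$.
\end{lemma}

\begin{proof}
Take $z$ from \eqref{B2} in the first case, and $z:=\bar\xi(\cdot,u_0,u_0')\in\rL^\infty(\Om)$ in the second. By \eqref{H}, $F(x,\cdot)$ is Lipschitz on bounded sets, uniformly in $x$. So it suffices to find $w\in\W^{2,\infty}_{u_0}(\Om)$ for which $|\AD w-z|_\p$ is arbitrarily small.

If $n=1$, solve $\rA w''=z$ near each endpoint with the Cauchy data of $u_0$, and join the two solutions with a cut-off function.

Under \eqref{B1}, choose $d\in\rC^2(\R^n)$ with $d=0$ and $\D d\ne0$ on $\p\Om$. For any $\phi\in\rC^\infty(\R^n)$, the function $w:=u_*+\phi d^2$ is $\rC^2$, belongs to $\W^{2,\infty}_{u_0}(\Om)$, and satisfies
\[
\AD w=\AD u_*+2\phi\,\rA\D d\cdot\D d\qquad\text{on }\p\Om .
\]
Now let $\phi$ approximate $(z-\AD u_*)/(2\rA\D d\cdot\D d)$ uniformly on $\p\Om$.
\end{proof}

Both of the following examples satisfy all the hypotheses stated in \cite{KM}, including global convexity of $|F(x,\cdot)|^2$.

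\begin{example}[Condition \eqref{B2} cannot be omitted]\label{ex1}
Let $\Om$ be the unit disc in $\R^2$, and let $\rA=\mathrm I$ and $u_0=0$. Consider the harmonic polynomials $P_m(x):=\operatorname{Re}(x_1+ix_2)^m$. The disc $\{|x|<r\}$ carries the fraction $r^{m+2}$ of $\|P_m\|_1$. Starting from $r_1=1/2$, choose successively $m_j\in\mathbb N$ and $r_{j+1}\in(r_j,1)$ such that
\[
r_j^{m_j+2}<1/j,\qquad 1-r_{j+1}^{m_j+2}<1/j .
\]
Define $h:=\sgn(P_{m_j})$ on $\{r_j\le|x|<r_{j+1}\}$ for each $j$, and $h:=0$ elsewhere. Let $F:=\xi-h(x)$. For every $\psi\in\W^{2,\infty}_0(\Om)$ we have $\int_\Om P_m\Delta\psi=0$, and so
\[
\F_\infty(\psi)\,\|P_{m_j}\|_1\ge\int_\Om(h-\Delta\psi)P_{m_j}=\int_\Om hP_{m_j}\ge\Big(1-\frac4j\Big)\|P_{m_j}\|_1 .
\]
Thus $\F_\infty\ge1$ on $\W^{2,\infty}_0(\Om)$. Hence every $\phi\in\rC^\infty_c(\{|x|<1/2\})$ with $|\Delta\phi|\le1$ is a global minimiser, and uniqueness fails even locally. For the minimiser $u=0$, equation \eqref{E1} forces $f=0$ on $\{|x|<1/2\}$. By \eqref{E2}, $f$ is harmonic, so $f\equiv0$. Thus necessity fails as well.

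Taking instead $F=\xi$ and $u_0=-\Phi*h$ gives the same problem. So the condition on $u_0$ in \eqref{B1} cannot be omitted either, even for $\|\Delta u\|_\infty$.
\end{example}

\begin{example}[Connectedness cannot be omitted]\label{ex2}
Let $\Om=(0,1)\cup(2,3)$, $\rA=1$ and $F=\xi$. Let $u_0=x^2/2$ on $(0,1)$ and $u_0=0$ on $(2,3)$. All competitors satisfy $\int_0^1u''=1$. Hence $u_0+\phi$ is a global minimiser for every $\phi\in\rC^\infty_c(2,3)$ with $|\phi''|\le1$. The pair $(u_0,\chi_{(0,1)})$ solves the system, but $u_0$ is not a strict minimiser. Moreover, any $f$ which satisfies \eqref{E1} with $u=u_0$ vanishes on $(2,3)$.
\end{example}

\subsection{The adjoint equation and its nodal sets}

In this subsection and the next we use the notation \eqref{coeff}.

\begin{lemma}\label{lem:test}
If $f\in\rL^1(\Om)$ and $\sL^*f=0$, then $\int_\Om f\sL\psi=0$ for all $\psi\in\W^{2,\infty}_0(\Om)$.
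\end{lemma}

\begin{proof}
Multiplication by functions in $\rC^\infty_c(\R^n)$ preserves $\W^{2,\infty}_0(\Om)$. Since $\p\Om$ is Lipschitz, a partition of unity reduces the claim to the case where, for some $\nu\in\R^n$, we have $\supp\psi+t\nu\subseteq\Om$ for all small $t>0$. Mollifying $\psi(\cdot-t\nu)$ at a sufficiently small scale, we obtain $\psi_t\in\rC^\infty_c(\Om)$ with $\psi_t\to\psi$ in $\rC^1$ as $t\to0$. Translation and mollification commute with $\AD$. Hence $\sL\psi_t$ is uniformly bounded and tends to $\sL\psi$ in measure. The claim follows by dominated convergence.
\end{proof}

\begin{proposition}\label{prop:nodal}
If $f\in\rL^1(\Om)\setminus\{0\}$ and $\sL^*f=0$, then $f\in\rW^{1,p}_\loc(\Om)$ for all $p<\infty$. The set $\{f=0\}$ is closed in $\Om$ and countably $(n-1)$-rectifiable. In particular, $f\neq0$ a.e.
\end{proposition}

\begin{proof}
\textbf{Step 1: regularity.} We have $\AD f=\dv(bf)-kf$. By Weyl's lemma, on any ball $B\Subset\Om$,
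\begin{equation}\label{repr}
f=\sum_{i=1}^n\D_i\Phi*(\chi_Bb_if)-\Phi*(\chi_Bkf)+\text{a smooth function}.
\end{equation}
By \eqref{kernel} and Young's inequality, $f\in\rL^q_\loc$ implies $f\in\rL^r_\loc$ whenever $0\le1/q-1/r<1/n$. After finitely many steps, $f\in\rL^\infty_\loc$. Then \eqref{potential} gives $f\in\rW^{1,p}_\loc$ for all $p<\infty$. In particular, $f$ is locally H\"older continuous and $\{f=0\}$ is closed.

\smallskip
\noindent\textbf{Step 2: expansion at a zero.} Consider a zero of $f$, say the origin, and let $B\Subset\Om$ be centred there. The number $\sigma:=\sup\{\gamma:f(x)=O(|x|^\gamma)\}$ is positive by Step 1 and finite by Theorem \ref{thm:KT}. Fix a non-integer $\gamma>0$ with $\gamma<\sigma<\gamma+1$, and the integer $m$ with $\gamma<m<\gamma+1$.

Each convolution in \eqref{repr} has the form $\Gamma*G$, where $\Gamma$ is $\Phi$ or $\D_i\Phi$, and $|G(y)|\le C|y|^\gamma\chi_B(y)$. Let $T(x,y)$ be the Taylor polynomial of degree $m$ of $x\mapsto\Gamma(x-y)$ at $x=0$. By \eqref{kernel} and $m<\gamma+1$, the integral $\int T(x,y)G(y)\,\mathrm dy$ converges, and it is a polynomial in $x$ of degree at most $m$. It differs from $\Gamma*G(x)$ by at most a constant times
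\[
\int_{|y|>2|x|}|x|^{m+1}|y|^{\gamma-n-m}\,\mathrm dy+\int_{|y|<2|x|}\Big(|x-y|^{1-n}+\sum_{j=0}^m|x|^j|y|^{1-n-j}\Big)|y|^\gamma\,\mathrm dy .
\]
Since $\gamma<m<\gamma+1$, both integrals are $O(|x|^{\gamma+1})$. Hence $f$ equals a polynomial of degree at most $m$, up to an error $O(|x|^{\gamma+1})$. This polynomial is not zero, because $\gamma+1>\sigma$. If $P$ is its non-zero homogeneous part of lowest degree $\ell$, then $f(x)=P(x)+o(|x|^\ell)$.

\smallskip
\noindent\textbf{Step 3: rectifiability.} Fix a countable dense set $S$ of unit vectors, and let $\pi_\nu$ be the orthogonal projection onto $\nu^\perp$. Given a zero $x_0$, choose $\nu\in S$ at which the polynomial $P$ from Step 2 does not vanish. Then, for some $j\in\mathbb N$,
\[
f(x)\neq0\qquad\text{whenever }x\in\Om,\quad 0<|x-x_0|<\tfrac1j,\quad |\pi_\nu(x-x_0)|\le\tfrac1j|x-x_0| .
\]
Let $Z_{\nu,j}$ be the set of zeros $x_0$ with this property. On any subset of $Z_{\nu,j}$ of diameter less than $1/j$, the map $\pi_\nu$ has a $j$-Lipschitz inverse. Countably many such subsets cover $\{f=0\}$.
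\end{proof}

\subsection{A duality lemma}

The next lemma is the core of the paper.

\begin{lemma}\label{lem:dual}
Suppose that
\begin{align}
\|g+a\sL\psi\|_\infty&\ge e\qquad\text{for all }\psi\in\W^{2,\infty}_0(\Om),\label{D1}\\
|g+a\sL\psi_0|_\p&<e\qquad\text{for some }\psi_0\in\W^{2,\infty}_0(\Om).\label{D2}
\end{align}
Then there is $f\in\rL^1(\Om)\setminus\{0\}$ with $\sL^*f=0$ and $fg=e|f|$ a.e.
\end{lemma}

\begin{proof}
By \eqref{D1}, the distance in $\rL^\infty(\Om)$ from $g$ to the subspace $a\sL(\W^{2,\infty}_0(\Om))$ is $e$, and $e>0$ by \eqref{D2}. The Hahn--Banach theorem gives $\mu\in(\rL^\infty(\Om))^*$ with
\[
\|\mu\|=1,\qquad\mu(g)=e,\qquad\mu(a\sL\psi)=0\quad\text{for all }\psi\in\W^{2,\infty}_0(\Om).
\]

\noindent\textbf{Step 1: $\mu$ is a function inside $\Om$.} Let $K\subseteq\Om$ be compact, and fix $\zeta\in\rC^\infty_c(\Om)$ with $\zeta=1$ on $K$. If $h\in\rL^\infty(\Om)$ vanishes outside $K$, then $\psi:=\zeta\,(\Phi*h)$ lies in $\W^{2,\infty}_0(\Om)$. The difference $\sL\psi-h$ involves only $\Phi*h$ and its gradient, with bounded coefficients. So by \eqref{potential},
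\[
|\mu(ah)|=\big|\mu\big(a(h-\sL\psi)\big)\big|\le C_K\|\Phi*h\|_{\rC^1(\overline\Om)}\le C_K'\|h\|_{n+1}.
\]
By the Riesz representation theorem in $\rL^{n+1}(K)$, and since $K$ is arbitrary, there is $f\in\rL^1_\loc(\Om)$ such that
\begin{equation}\label{mu}
\mu(ah)=\int_\Om fh\qquad\text{for all $h\in\rL^\infty(\Om)$ with compact support in $\Om$.}
\end{equation}

\noindent\textbf{Step 2: the equations.} We make three choices in \eqref{mu}. First, $h=\chi_K\sgn(f)$ gives $\int_K|f|\le\|a\|_\infty$, so $f\in\rL^1(\Om)$. Second, $h=\sL\phi$ with $\phi\in\rC^\infty_c(\Om)$ gives $\sL^*f=0$. Third, for $h=\chi_K(e\sgn(f)-g)/a$ we have $\|g+ah\|_\infty\le e$, and hence
\[
\int_K\frac{e|f|-fg}{a}=\mu(g+ah)-\mu(g)\le0 .
\]
The integrand is non-negative, so $fg=e|f|$ a.e.

\smallskip
\noindent\textbf{Step 3: $f$ is not zero.} If $f=0$, then by \eqref{mu} the functional $\mu$ annihilates all compactly supported functions. Thus $\mu(h)\le|h|_\p$ for every $h\in\rL^\infty(\Om)$. This gives $e=\mu(g+a\sL\psi_0)\le|g+a\sL\psi_0|_\p$, contrary to \eqref{D2}.
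\end{proof}

\section{Proofs of the main results}\label{section3}

We keep the notation \eqref{coeff}.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:suff}}]
By Proposition \ref{prop:nodal}, $f\ne0$ a.e., so \eqref{E1} gives $\sgn(f)g=e$ a.e. Define
\[
\Theta(\psi):=\esssup_\Om\big(\sgn(f)\,a\sL\psi\big).
\]
This functional is Lipschitz continuous on $\W^{2,\infty}_0(\Om)$. Suppose that $\Theta(\psi)\le0$. Then $f\sL\psi\le0$ a.e., while $\int_\Om f\sL\psi=0$ by Lemma \ref{lem:test}. Hence $\sL\psi=0$ a.e. After extending $\psi,b,k$ by zero, this equation holds on $\R^n$, and Theorem \ref{thm:KT} gives $\psi=0$.

It follows that $\theta:=\min_{\mathcal K}\Theta>0$. For $\psi\in\mathcal K$ and $0<t\le1$, \eqref{taylor} yields
\[
\F_\infty(u+t\psi)\ge\esssup_\Om\Big(\sgn(f)F\big(\J^2(u+t\psi)\big)\Big)\ge e+t\theta-Ct^2 .
\]
We may therefore take $\rho:=\min\{1,\theta/C\}$.
\end{proof}

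\begin{proof}[\textbf{Proof of Theorem \ref{thm:strict}}]
If $\F_\infty(v)\le\F_\infty(u)$, then level-convexity gives
\[
\F_\infty(u+t(v-u))\le\F_\infty(u)\qquad\text{for all }t\in[0,1].
\]
This contradicts Theorem \ref{thm:suff} with $\mathcal K=\{(v-u)/\|v-u\|\}$. Assertions (i)--(iii) follow because the ranges in question are compact and $\|\J^2_*\psi\|_\infty\le C\|\psi\|$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:nec}}]
By Lemma \ref{lem:bdry}, we may assume (c). By Lemma \ref{lem:test} and Proposition \ref{prop:nodal}, it suffices to find $f\in\rL^1(\Om)\setminus\{0\}$ with $\sL^*f=0$ and $fg=e|f|$. Indeed, $f\ne0$ a.e.\ then gives \eqref{E1}, and the remaining assertions are contained in those two results.

If $e=0$, any non-zero integrable solution of $\sL^*f=0$ will do. The Fredholm alternative \cite[Theorem 8.6]{GT} provides one, either in $\rW^{1,2}_0(\Om)\setminus\{0\}$ or in $1+\rW^{1,2}_0(\Om)$. So let $e>e_\p(u_0)$. We verify the two hypotheses of Lemma \ref{lem:dual}.

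\smallskip
\noindent\textbf{Step 1: proof of \eqref{D1}.} Fix $\psi\in\W^{2,\infty}_0(\Om)$. For small $t>0$, local minimality and \eqref{taylor} give
\[
e\le\F_\infty(u+t\psi)\le(1-t)e+t\|g+a\sL\psi\|_\infty+Ct^2\|\psi\|^2 .
\]
Subtract $(1-t)e$, divide by $t$, and let $t\to0$.

\smallskip
\noindent\textbf{Step 2: proof of \eqref{D2}.} Choose $w\in\W^{2,\infty}_{u_0}(\Om)$ and $\theta$ with $|F(\J^2w)|_\p<\theta<e$, and put $\psi:=w-u$. By the fundamental theorem of calculus,
\[
F(\J^2w)-g=\tilde a\sL\psi+r,\qquad\tilde a:=\int_0^1\p_\xi F\big(\J^2(u+\lambda\psi)\big)\,\mathrm d\lambda ,
\]
where $|r|\le C(|\psi|+|\D\psi|)$, so that $|r|_\p=0$. By \eqref{H}, both $a$ and $\tilde a$ take values in some interval $[c,\Lambda]$. With $t:=c/\Lambda$, the function $s:=ta/\tilde a$ takes values in $[t^2,1]$, and
\[
g+a\sL(t\psi)=(1-s)g+sF(\J^2w)-sr .
\]
Hence $|g+a\sL(t\psi)|_\p\le e-t^2(e-\theta)<e$, which is \eqref{D2} with $\psi_0=t\psi$.
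\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:uniq}}]
Let $Q$ be the set on which $|F|$ is level-convex. The functions $v\in\W^{2,\infty}_{u_0}(\Om)$ with $\J^2_*v\in Q$ a.e.\ form a $\rW^{1,\infty}$-neighbourhood of $u$ in case (I), and the whole class in case (II). By Theorems \ref{thm:nec} and \ref{thm:strict}, every such $v\neq u$ satisfies
\[
\F_\infty(v)>\F_\infty(u)\ge e_\p(u_0).
\]
If $v$ were a local minimiser, it would therefore satisfy (c). The same two theorems, applied to $v$, would then give $\F_\infty(u)>\F_\infty(v)$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:ex}}]
Let $u_j=u_0+\psi_j$ be a minimising sequence. Since $|F|\ge c|\xi-\bar\xi|$, we have $\|\psi_j\|\le C(1+\|\psi_j\|)^\alpha$, so $\|\psi_j\|$ is bounded. By \eqref{potential}, a subsequence of $(u_j)$ converges to some $u\in\W^{2,\infty}_{u_0}(\Om)$, weakly in $\rW^{2,p}(\Om)$ for all $p<\infty$ and strongly in $\rC^1(\overline\Om)$. Let $E>\inf_{\W^{2,\infty}_{u_0}(\Om)}\F_\infty$. By \eqref{H}, for large $j$ the function $\AD u_j$ lies in
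\[
\big\{h\in\rL^2(\Om):|F(\cdot,u,\D u,h)|\le E\text{ a.e.}\big\}.
\]
This set is closed, and it is convex because $F$ is monotone in $\xi$. So it is weakly closed and contains $\AD u$. Thus $\F_\infty(u)\le E$ for every such $E$.
\end{proof}

\end{document}
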